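# One weight proves the abstract Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guidi and Montanari proved that, in a doubling quasi-metric space, non-homogeneous versions of the critical density and double ball properties imply power decay, and that power decay implies Harnack's inequality. We give a short, self-contained proof of both theorems. We add a constant to the solution and multiply by a power of the distance to the complement of a ball. The level sets of the resulting function decay geometrically, with no sequence of shrinking balls, and its supremum is bounded by absorption. The ring condition, reverse doubling, continuity of volumes and Hölder continuity of the quasi-distance are not needed.

## 1. The theorems

Let $d$ be a quasi-distance on a set $Y$. That is, $d$ is symmetric, vanishes exactly on the diagonal, and satisfies
$$d(x,y)\le K\big(d(x,z)+d(z,y)\big)$$
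for some $K\ge1$. For a ball $B=B(x,r)=\{y:d(x,y)<r\}$, write $\lambda B=B(x,\lambda r)$. Let $\mu$ be a measure for which every ball is measurable and has finite positive measure. It is *doubling* if $\mu(2B)\le C_D\,\mu(B)$ for all balls.

We use the framework of [GM]. Fix an open set $\Omega\subset Y$ and a class of right-hand sides $f$, closed under real multiples. For each ball $B\subset\Omega$ we are given a number $S(B,f)\in[0,\infty)$. It is nondecreasing in $B$, and $S(B,\lambda f)=|\lambda|S(B,f)$.

For each $f$ we are also given a family $\mathbb K_f$ of nonnegative real-valued measurable functions with domains in $\Omega$. We write $u\in\mathbb K_f(U)$ if the domain of $u\in\mathbb K_f$ contains $U$. The families satisfy:

* **(K1)** If $u\in\mathbb K_f$ and $\lambda>0$, then $\lambda u\in\mathbb K_{\lambda f}$.
* **(K2)** If $u\in\mathbb K_f(B)$ and $u\le\tau$ on the ball $B$, then $(\tau-u)|_B\in\mathbb K_{-f}$.

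The next three properties involve fixed constants $\nu,c,\gamma,\varepsilon\in(0,1)$ and $\eta,M>1$. Each is a statement about all $f$, all balls $B$ with $\eta B\subset\Omega$ and $S(\eta B,f)<\varepsilon$, and all $u\in\mathbb K_f(\eta B)$.

* **Critical density (CD).** If $\mu(B\cap\{u\ge1\})\ge\nu\mu(B)$, then $u\ge c$ on $\frac12B$.
* **Double ball (DB).** If $u\ge1$ on $\frac12B$, then $u\ge c$ on $B$.
* **Power decay (PD).** If $\inf_Bu\le1$, then $\mu(\frac12B\cap\{u>M^k\})\le\gamma^k\mu(\frac12B)$ for all integers $k\ge1$.

Using the same constants in (CD) and (DB) loses nothing, since we may decrease $c$ and $\varepsilon$ and increase $\eta$.

**Theorem A.** *Suppose that $\mu$ is doubling, balls are open, and every measurable set differs from a Borel set by a null set. Assume either (CD) and (DB), or (CD) with $\nu\le C_D^{-2}$. Then (PD) holds, with new constants depending only on $K,C_D,\nu,c,\varepsilon,\eta$.*

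**Theorem B.** *Assume (PD). Let $U=B\big(x_0,K(1+2K\eta)R\big)\subset\Omega$. Let $u\in\mathbb K_f(U)$ be locally bounded, in the sense that it is bounded on $B(z,R)$ for each $z\in B(x_0,R)$. Then*
$$\sup_{B(x_0,R)}u\le C\Big(\inf_{B(x_0,R)}u+S(U,f)\Big),$$
*where $C$ depends only on $K$ and the constants in (PD).*

These contain the two main results of [GM].

Theorem 2.7 of [GM] is Theorem A under further hypotheses. It assumes that $d$ is Hölder continuous, which makes balls open, and that $\mu$ is reverse doubling. It also assumes a quantitative ring condition in the first case, and continuity of $r\mapsto\mu(B(x,r))$ in the second.

Theorem 2.8 of [GM] is Theorem B for doubling $\mu$, with $2U$ in place of $U$.

We have made explicit three conventions that are implicit in the proofs of [GM]: the regularity of $\mu$, the use of (K2) on balls, and the meaning of "locally bounded". The appendix shows that omitting any one of them makes the corresponding theorem of [GM] false.

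## 2. Previous proofs and what is new

The method originates with Krylov and Safonov [KS] and Caffarelli (see [CC]). For $f=0$ there are three axiomatic treatments in quasi-metric spaces:

* Aimar, Forzani and Toledano [AFT] treat continuous functions.
* Di Fazio, Gutiérrez and Lanconelli [DGL] treat measurable functions, using covering theorems that need a ring condition or continuity of volumes.
* Indratno, Maldonado and Silwal [IMS] use an integral condition and the density of continuous functions in $L^1$.

Guidi and Montanari [GM] extended the argument of [DGL] to $f\ne0$. Mooney [Mo] avoids localization and covering arguments for the Pucci operators, but his proof uses paraboloids and does not apply to abstract families.

The simplest abstract treatment I know is Hara's [H, Lemmas 4.6–4.9 and Proposition 4.10]. It concerns continuous functions on proper metric spaces, with $f=0$ and $\nu=(2C_D^2)^{-1}$. An upper-contraction axiom takes the place of (K2). The proofs compare as follows.

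| Step | [GM], using [DGL] | [H] | This paper |
|---|---|---|---|
| Right-hand side | tracked through each lemma | absent | removed at the start |
| Choice of balls | at density points, with prescribed density | stopping time on densities, using continuity | double a ball until it leaves a level set |
| Covering | Besicovitch-type theorems of [DGL] | Vitali | Vitali |
| Localization | summable radius bounds, shrinking balls, Hölder estimates for $d$ | summable radius bounds, shrinking balls | the weight already needed for Harnack |
| Harnack step | growth lemma, weighted maximum with three cases | growth and amplification lemmas, weighted maximum | one linear inequality, absorption |

**What is new.** The proofs in [DGL], [GM] and [H] localize twice: by shrinking balls for power decay, and by a distance weight for Harnack's inequality. We show that the weight does both jobs. Power decay then becomes the single inequality
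$$\mu\{V\ge Lt\}\le\theta\,\mu\{V\ge t\}$$
for one fixed function $V$. Measurable functions are handled inside the same covering argument, without Lebesgue's differentiation theorem. To my knowledge this proof is new.

**What is borrowed.** Adding a constant to absorb $f$ is a classical device (see [GT, Chapter 8]). Weighted maxima and the propagation estimate (1) below are standard in the Krylov–Safonov theory. The covering step adapts the Vitali proof of the ink-spots lemma given by Imbert and Silvestre [IS].

Sections 3–5 contain the whole proof. The only outside input is the elementary regularity of finite Borel measures on separable metrizable spaces.

## 3. The growth property and the weight

Fix $\nu\in(0,1)$, $A\ge2$ and $\eta>1$. Let $v$ be a real-valued measurable function on a ball $U$ with $\inf_Uv>0$. We write $v\in G(U)$ if, for every ball $B$ with $2\eta B\subset U$ and every $t\in\mathbb R$,
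$$\mu(B\cap\{v\ge At\})\ge\nu\mu(B)\quad\Longrightarrow\quad v\ge t\ \text{ on }2B.\tag{G}$$
This property is unchanged when $v$ or $d$ is multiplied by a positive constant.

**Lemma 1.** *Let $U\subset\Omega$ be a ball, $u\in\mathbb K_f(U)$ and $s>S(U,f)/\varepsilon$. Then $u+s\in G(U)$ in each of the following cases:*

*(a) (CD) and (DB) hold, and $A=1+c^{-3}$;*

*(b) (PD) holds, $\nu=\frac12$, and $A=1+M^k$, where $\gamma^k<\frac12$.*

*Proof.* Assume the hypothesis of (G) for $v=u+s$. The conclusion is trivial if $t\le s$, so let $t>s$. Then
$$\mu\big(B\cap\{u>(A-1)t\}\big)\ge\nu\mu(B).$$
For $\lambda\ge t$ we have $S(U,f/\lambda)<\varepsilon$, so the assumed properties apply to $u/\lambda$ on $B$ and on $2B$.

In case (a), (CD) gives $u\ge c^{-2}t$ on $\frac12B$. Two applications of (DB) give $u\ge t$ on $2B$.

In case (b), if $\inf_{2B}u\le t$, then (PD) gives $\mu(B\cap\{u>M^kt\})<\frac12\mu(B)$, a contradiction. ∎

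Put $\kappa=2K$ and $\beta=\log_2A$. Let $v\in G(U)$. Taking $At=\inf_Bv$ in (G) gives $\inf_Bv\le2^\beta\inf_{2B}v$. Apply this to the radii $\rho/2,\rho/4,\dots$ until the radius is at most $r$. We obtain
$$\inf_{B(x,r)}v\le(2\rho/r)^\beta\inf_{B(x,\rho)}v\qquad\text{if }0<r\le\rho\text{ and }B(x,\eta\rho)\subset U.\tag{1}$$

**The weight.** Both theorems will be proved in the following situation:
$$v\in G(U),\qquad D\text{ is a ball with centre }z,\qquad K(1+\kappa\eta)D\subset U.\tag{$*$}$$
Rescale $d$ and $v$ so that $D=B(z,1)$ and $\inf_Dv=1$. With $\inf\emptyset=\infty$, define
$$w(x)=\min\Big\{1,\ \inf_{p\notin D}d(x,p)\Big\},\qquad V=w^\beta v\ \text{ on }D,\qquad V=0\ \text{ off }D.$$
Then $w(z)=1$, and $w=0$ off $D$. When $w(x)>0$, put
$$W_x=B\big(x,w(x)/\kappa\big).$$

We need two facts. First, the quasi-triangle inequality gives $w(x)\le K(w(y)+d(x,y))$ for all $x,y$. Hence
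$$\kappa^{-1}w(x)\le w(y)\le\kappa\,w(x)\qquad\text{for }y\in W_x.\tag{2}$$
In particular $W_x\subset D$.

Second, for $x\in D$ we have $D\subset B(x,\kappa)$ and $B(x,\kappa\eta)\subset U$. So (1), with $\rho=\kappa$, gives
$$w(x)^\beta\inf_{\delta W_x}v\le(2\kappa^2/\delta)^\beta\qquad\text{for }0<\delta\le1.\tag{3}$$

## 4. Proof of Theorem A

In this section the space satisfies the hypotheses of Theorem A. It is metrizable [MS], and separable by doubling. Open sets are therefore countable unions of balls, so Borel sets are measurable. The function $V$ is measurable, because $\{w<a\}=\bigcup_{p\notin D}B(p,a)$ is open for $0<a\le1$.

Choose $C_1=C_1(K,C_D)\ge1$ such that $\mu(3KB)\le C_1\mu(B)$ for all balls. Put
$$L=(5\kappa^3)^\beta,\qquad C_2=\frac{C_1}{1-\nu},\qquad\theta=\frac{C_2}{1+C_2}<1.$$

**Lemma 2.** *In the situation $(*)$, we have $\mu\{V\ge Lt\}\le\theta\,\mu\{V\ge t\}$ for every $t\ge L$.*

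*Proof.* Let $E=\{V\ge Lt\}$ and $F=\{V\ge t\}$, so that $E\subset F\subset D$. Fix $\sigma>0$. Since $E$ is Borel up to a null set, there is an open set $O$ with $\mu(E\triangle O)<\sigma$.

*Choice of balls.* Let $x\in E\cap O$. By (2) and (3),
$$\inf_{\frac12W_x}V\le(4\kappa^3)^\beta<t,$$
so $\frac12W_x\not\subset F$. Start with a ball centred at $x$, contained in $O$, and of smaller radius than $\frac12W_x$. Keep doubling it as long as its double lies in $F$. The radius stays below that of $\frac12W_x$, so we end with a ball $B_x$ such that
$$B_x\subset F\cup O,\qquad2B_x\subset W_x,\qquad2B_x\not\subset F.$$

*The balls have holes.* Put $t'=t\,(\kappa/w(x))^\beta$. By (2) and $L\ge A\kappa^{2\beta}$, we have $v\ge At'$ on $E\cap B_x$. If $\mu(E\cap B_x)\ge\nu\mu(B_x)$, then (G) gives $v\ge t'$ on $2B_x$. By (2) again this gives $2B_x\subset F$, which is false. Therefore
$$\mu(B_x\setminus E)\ge(1-\nu)\mu(B_x).$$

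*Vitali's selection.* For $n=0,1,\dots$ in turn, choose a maximal family of balls $B_x$ with radii in $(2^{-n-1},2^{-n}]$ that are disjoint from each other and from those already chosen. The chosen balls $B_i$ are countably many, because $\mu(D)<\infty$. Each $B_x$ meets some $B_i$ of more than half its radius, and then $x\in3KB_i$. Thus
$$\mu(E)-\sigma\le\sum_i\mu(3KB_i)\le C_2\sum_i\mu(B_i\setminus E)\le C_2\big(\mu(F)-\mu(E)+\sigma\big).$$
Let $\sigma\to0$ and rearrange. ∎

*Proof of Theorem A.* The second case reduces to the first. Indeed, if $u\ge1$ on $\frac12B$, then $\{u\ge1\}$ fills at least the fraction $C_D^{-2}\ge\nu$ of $2B$. So (CD) on $2B$ gives (DB), with $2\eta$ in place of $\eta$.

Now assume (CD) and (DB), and put $\eta'=K^2(1+\kappa\eta)$. Suppose that
$$U=B(z,\eta'r)\subset\Omega,\qquad u\in\mathbb K_f(U),\qquad S(U,f)<\varepsilon,\qquad\inf_{B(z,r)}u\le1.$$
Let $D=B(z,Kr)$ and $m=\inf_D(u+1)\in[1,2]$. By Lemma 1(a), $(*)$ holds for $v=(u+1)/m$.

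In the original distance, $W_z=B(z,r/2)$. On this ball (2) gives $u\le2\kappa^\beta V\le LV$. Iterating Lemma 2, we get for all $k\ge0$
$$\mu\big(W_z\cap\{u>L^{k+2}\}\big)\le\mu\{V\ge L^{k+1}\}\le\theta^k\mu(D)\le C_1\theta^k\mu(W_z).$$
Choose $n$ with $C_1\theta^n\le\frac12$, and take $k=n,2n,3n,\dots$. This proves (PD) with $M=L^{n+2}$, $\gamma=\frac12$, the same $\varepsilon$, and dilation $\eta'$. ∎

This proof does not use (K2), so Theorem A also applies to families of supersolutions.

## 5. Proof of Theorem B

This section uses neither doubling nor the measurability of $w$.

**Lemma 3.** *In the situation $(*)$, let $\nu=\frac12$ and let $v$ be bounded on $D$. Suppose that for every ball $B'\subset D$,*
$$\Big(\sup_{B'}v\Big)-v+\inf_Dv\ \in\ G(B').$$
*Then $v(z)\le C_3\inf_Dv$, where $C_3$ depends only on $K,A,\eta$.*

*Proof.* Normalize as in Section 3. Let $B$ be a ball with $2\eta B\subset D$, and put
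$$H=\sup_{2\eta B}v,\qquad a=\inf_Bv\ge1.$$
The conclusion of (G) fails for $t=2a$. Hence $v<2Aa$ on more than half of $B$, and there $H-v+1\ge H-2Aa$. Applying (G) to $H-v+1$ gives $H-v+1\ge H/A-2a$ on $B$. Therefore
$$\sup_Bv\le\Big(1-\frac1A\Big)\sup_{2\eta B}v+3\inf_Bv.\tag{4}$$

Choose $N$ with $(1-1/A)^N\le\frac12\kappa^{-\beta}$, and put $\delta=(2\eta)^{-N}$. Given $x$ with $w(x)>0$, apply (4) to the balls $(2\eta)^j\delta W_x$ for $0\le j<N$. The infimum is largest on the smallest ball, so summing the geometric series gives
$$v(x)\le\tfrac12\kappa^{-\beta}\sup_{W_x}v+3A\inf_{\delta W_x}v.$$
Multiply by $w(x)^\beta$ and use (2) and (3):
$$V(x)\le\tfrac12\sup V+3A(2\kappa^2/\delta)^\beta.$$
This also holds where $w=0$. Since $\sup V<\infty$, we conclude that
$$v(z)=V(z)\le\sup V\le6A(2\kappa^2/\delta)^\beta.\qquad∎$$

*Proof of Theorem B.* Let $s>S(U,f)/\varepsilon$ and $v=u+s$. By Lemma 1(b), $v\in G(U)$ with $\nu=\frac12$. Fix $z\in B(x_0,R)$ and put $D=B(z,R/\kappa)$. Then
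$$K(1+\kappa\eta)D\subset B(z,\kappa\eta R)\subset U,$$
so $(*)$ holds.

For a ball $B'\subset D$, the function $(\sup_{B'}v)-v=(\sup_{B'}u)-u$ belongs to $\mathbb K_{-f}(B')$ by (K2). Moreover $\inf_Dv\ge s>S(B',-f)/\varepsilon$. So Lemma 1(b) gives the remaining hypothesis of Lemma 3.

By Lemma 3, then (1), then the inclusion $B(x_0,R)\subset B(z,\kappa R)$,
$$u(z)\le C_3\inf_Dv\le C_3(2\kappa^2)^\beta\inf_{B(z,\kappa R)}v\le C_3(2\kappa^2)^\beta\Big(\inf_{B(x_0,R)}u+s\Big).$$
Take the supremum over $z$ and let $s\downarrow S(U,f)/\varepsilon$. ∎

## Appendix. The three conventions are necessary

Nothing here is used in the proofs. In each example $\Omega=Y$, $S\equiv0$, and the family does not depend on $f$.

**Regularity of $\mu$.** The proof of [GM, Theorem 2.7] relies on density points. Our hypothesis on measurable sets is exactly the condition under which Lebesgue's differentiation theorem holds [AM, Section 3.3].

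To see that it cannot be omitted, use Bernstein's construction to partition $\mathbb R$ into sets $E_0,E_1,\dots$, each meeting every Borel set of positive length. For Borel sets $A_n$, define
$$\mu\Big(\bigcup_n(A_n\cap E_n)\Big)=\tfrac78|A_0|+\sum_{n\ge1}2^{-n-3}|A_n|.$$
This measure agrees with length on balls, so all the geometric hypotheses of [GM] hold.

Let $g=n$ on $E_n$. Take the functions $a+bg$ with $a,b\ge0$, together with their restrictions to balls. Since $g$ is unbounded on every ball, (K2) produces only constants. The infimum on every ball is $a$, so (DB) holds. Property (CD) holds with $\nu=\frac15<C_D^{-2}$, because $E_0$ fills $\frac78$ of every ball. But (PD) fails for $bg$ as $b\to\infty$.

**(K2) on balls.** The proof of [GM, Lemma 2.9] uses a function $\tau-\lambda u$ that is known to be nonnegative only on a ball. Suppose (K2) were required only when $u\le\tau$ on the whole domain.

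Then the nonnegative constants and the unbounded, continuous, nonnegative superharmonic functions on $\mathbb R^3$ would form an admissible family. It has (PD) by the mean value and Chebyshev inequalities. It contains
$$u(x)=\sum_{n\ge1}2^{-n}\min\{4^n,|x-ne_1|^{-1}\}.$$
Here $u(ne_1)\ge2^n$ and $u(ne_1+e_2)\le1$, so Harnack's inequality fails.

**Local boundedness.** The proof of [GM, Proposition 2.10] uses boundedness on the balls $B(z,R)$, as we do. In a complete doubling space this follows, by compactness, from boundedness near each point.

In general, boundedness near each point is not enough. On $Y=\mathbb R^3\setminus\{0\}$, nonnegative harmonic functions have (PD), since they extend superharmonically across the origin. The function $|x|^{-1}$ is bounded near each point of $Y$, but it is unbounded on $B(e_1,2)$.
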